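# EXACT ASYMPTOTICS FOR THE POSTERIOR DISTRIBUTIONS OF KERNEL MIXTURES: MARGINAL LIKELIHOOD, ADAPTIVE BANDWIDTH AND CRYSTALLIZATION OF THE CLUSTERS

Claude

*Autonomous unpublished manuscript*

We determine the first-order behaviour of Bayesian location mixtures with unknown bandwidth when the data come from a positive, self-similar density of regularity $\beta>1/2$ on the circle. The results cover Dirichlet mixtures and finite mixtures of random order, with normal, von Mises, Cauchy or circular Beta kernels. We prove that minus the logarithm of the marginal likelihood ratio is equivalent to the minimum of an explicit criterion of BIC type, and that the posterior selects its bandwidth by minimizing this criterion. This gives the exact asymptotic loss and a strict ranking of priors and kernels. Under a Dirichlet prior with fixed mass, or a finite mixture prior, we also find the number of clusters and prove that they become equally spaced, whatever the shape of the density and the base measure.

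## 1. Introduction

Mixture models with a prior on the mixing distribution and on the bandwidth are a standard Bayesian tool for density estimation and clustering [4]. Rousseau [16] discovered that mixtures of Betas adapt to every Hölder regularity, up to a logarithmic factor, although a kernel estimator with a positive kernel stops improving at regularity two. Gaussian mixtures, previously understood at regularity two [5], were then shown to have the same property [11, 19], as were other supersmooth kernels [18].

These theorems are upper bounds on a rate. They do not say which bandwidth the posterior chooses, how many clusters it uses, where it places them, or which of two adaptive priors is better. To answer such questions one needs matching upper and lower bounds on the marginal likelihood. The need for upper bounds is stressed in [8], which treats data from a finite mixture. For sieve priors, the dimension selected by the posterior is located up to constants in [17]. The results on clusters in [2, 13] concern data from a finite mixture, and [15] studies the modal partition for a fixed kernel. We know of no published first-order description of a mixture posterior in the adaptive regime of [16].

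We give such a description for periodic kernels. The posterior behaves as a model selection procedure for Fourier series. A bandwidth $\sigma$ determines a cutoff frequency $J(\sigma)$, and a draw from the posterior is, to first order, the Fourier series of the true density truncated at $J(\sigma)$. The cutoff minimizes a squared bias plus the penalty $\kappa J\log n$, where

$$
\kappa=\frac1{2\beta+1}\Big(a+\frac{2\beta r}{r+1}\Big). \tag{1.1}
$$

Here $a$ depends only on the prior and $r$ only on the kernel; a Dirichlet mixture of normals has $a=1$ and $r=2$. That mixture uses $(1+o(1))J(\sigma)$ clusters, and almost all the gaps between them are asymptotically equal. Thus the spacing of the clusters carries no first-order information on the modes of the density.

The proof starts from an exact formula for the joint density of the Fourier coefficients of a Dirichlet process. We derive it from the matrix models of Killip and Nenciu [10] by a high temperature limit. The analogous limit on the real line was identified as a Dirichlet process by Nakano, Trinh and Trinh [14]. This density may be unbounded on the sets that matter for the posterior. We handle this by adding a few atoms of negligible mass, which leads to a sharp upper bound on the prior mass. The lower bound uses a Fourier version, as in [18], of the idea in [16] of correcting the mixing density.

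We work in dimension one, with a common bandwidth and a convolution kernel on the circle. The nonperiodic Beta kernel of [16], which has boundary layers, is not covered.

### 1.1. Notation

The observations $X^n=(X_1,\dots,X_n)$ are i.i.d. with law $P_0$ and density $f_0$ on $\mathbb T=\mathbb R/\mathbb Z$. Their empirical measure is $\mathbb P_n$. Put $e_j(x)=e^{2\pi ijx}$. For a function or measure $\nu$, let $\hat\nu(j)=\int\bar e_j\,d\nu$ and $S_J\nu=\sum_{|j|\le J}\hat\nu(j)e_j$. Set $R_J=f_0-S_Jf_0$.

We measure the loss by $\|g\|_0^2=\int g^2/f_0$. Let $\mathcal T_J$ be the space of real trigonometric polynomials of degree at most $J$, let $p_J$ be the $\|\cdot\|_0$-projection of $f_0$ on $\mathcal T_J$, and put

$$
b(J)=\|f_0-p_J\|_0^2 .
$$

The scales of the problem are

$$
N_n=(n/\log n)^{1/(2\beta+1)},\qquad \varepsilon_n=N_n^{-\beta},\qquad \Lambda_n=n\varepsilon_n^2=N_n\log n .
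$$

For a prior $\Pi$, the log-likelihood ratio and the marginal likelihood ratio are

$$
\ell_n(f)=\sum_{i=1}^n\log\frac f{f_0}(X_i),\qquad m_n=\int e^{\ell_n(f)}\,d\Pi .
$$

We say that $\xi_n\to\xi$ *under the posterior* if $\Pi(|\xi_n-\xi|>\delta\mid X^n)\to0$ in probability for every $\delta>0$. We write $\mathcal D(\nu)$ for the Dirichlet process with base measure $\nu$, Leb for Lebesgue measure on $\mathbb T$, and $(x)_m=x(x+1)\cdots(x+m-1)$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

### 1.2. Assumptions

**Assumption A.** The density $f_0$ is continuous, $\mu:=\min f_0>0$, and for some $\beta>1/2$,

$$
cJ^{-\beta}\le\|R_J\|_2\le CJ^{-\beta},\qquad \|R_J\|_\infty\le J^{-\beta+o(1)}\qquad(J\to\infty).
$$

Both upper bounds hold for every $\beta$-Hölder function. The lower bound is a self-similarity condition, of the kind used in [7], which makes $\beta$ the actual regularity. An example is $1+\gamma\sum_{k\ge1}2^{-k\beta}\cos(2\pi2^kx)$ with $\gamma>0$ small. Under Assumption A, $b(J)\asymp J^{-2\beta}$.

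The mixtures are $f=f_{P,\sigma}=P*k_\sigma$, where $P$ is a probability on $\mathbb T$ and $k_\sigma$ is a symmetric probability density. Put $\lambda_\sigma(j)=\hat k_\sigma(j)$.

**Assumption K.** The numbers $\lambda_\sigma(j)$ are nonnegative and nonincreasing in $|j|$. There are $r\ge c_0>0$ such that

$$
\lambda_\sigma(j)\le C\exp\{-c_0(\min(\sigma,1)|j|)^{c_0}\}\quad\text{for all }\sigma,j, \tag{1.2}
$$

$$
\log\lambda_\sigma(j)\sim-\tfrac12(\sigma j)^r\quad\text{as }\sigma\to0,\text{ uniformly in }1\le j\le\sigma^{-3/2}. \tag{1.3}
$$

The wrapped stable kernels, $\lambda_\sigma(j)=\exp(-|\sigma j|^r/2)$ with $0<r\le2$, satisfy Assumption K. They include the Cauchy kernel ($r=1$) and the normal kernel ($r=2$). The von Mises kernel with concentration $\sigma^{-2}$ satisfies it with $r=2$, by the bounds on ratios of Bessel functions in [1].

The circular Beta, or de la Vallée Poussin, kernel (see [3]) is proportional to $\cos^{2\alpha}(\pi x)$, with $\alpha$ a positive integer. Its coefficients are $\prod_{i=1}^{j}(\alpha+1-i)_+/(\alpha+i)$, so it satisfies Assumption K with $r=2$ and $\sigma^2=2/\alpha$.

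### 1.3. Organization of the paper

Section 2 states the results. Section 3 computes the prior probability that a mixture with a given bandwidth approximates $f_0$. Section 4 proves the theorems, using two lemmas established in the appendices.

## 2. Asymptotic behaviour of the posterior

The bandwidth is a priori independent of $P$. Its law $\pi_\sigma$ satisfies, for each $\eta\in(0,1)$ and all small $s$,

$$
\pi_\sigma([(1-\eta)s,s])\ge e^{-C_\eta/s},\qquad \pi_\sigma((0,s])\le e^{-c/s}. \tag{2.1}
$$

This holds when $1/\sigma$ has a Gamma distribution, which corresponds to the choice in [16]. Let $G$ be a probability on $\mathbb T$ whose density lies between two constants $0<g_-\le g_+<\infty$. We consider three priors on $P$ and attach a number $a$ to each.

*Dirichlet prior* ($a=1$): $P\sim\mathcal D(MG)$, where $M>0$ is fixed.

*Hierarchical Dirichlet prior* ($a=0$): $M$ has a Gamma distribution, as in [4], and given $M$, $P\sim\mathcal D(M\,\mathrm{Leb})$.

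*Finite mixture prior* ($a>0$): the number of atoms $k\ge1$ has law $p(k)$, with $\log p(k)\sim-ak\log k$. Given $k$, the atoms are i.i.d. from $G$ and the weights are, independently, uniform on the simplex. A Poisson law for $k-1$ gives $a=1$.

Define the cutoff

$$
J(\sigma)=\max\{j\ge0:\ n\sigma\lambda_\sigma(j)^2\ge1\},
$$

with $J(\sigma)=0$ if $n\sigma<1$. For the wrapped normal kernel, $J(\sigma)=\lfloor\sigma^{-1}\sqrt{\log(n\sigma)}\rfloor$. With $\kappa$ as in (1.1), set

$$
\Gamma_n(J)=\frac n2\,b(J)+\kappa J\log n,\qquad \Gamma_n^*=\min_{J\ge0}\Gamma_n(J).
$$

By Assumption A, $\Gamma_n^*\asymp\Lambda_n$, and $\Gamma_n(J)=O(\Lambda_n)$ forces $J\asymp N_n$.

**THEOREM 2.1.** *Suppose that Assumptions A and K hold, and consider any of the three priors. Then*

$$
-\log m_n=(1+o_P(1))\,\Gamma_n^* . \tag{2.2}
$$

*Moreover, under the posterior,*

$$
\frac{\Gamma_n(J(\sigma))}{\Gamma_n^*}\to1,\qquad
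\frac{\|f-S_{J(\sigma)}f_0\|_2}{\varepsilon_n}\to0,\qquad
\frac{\|f-f_0\|_0^2}{b(J(\sigma))}\to1 . \tag{2.3}
$$

The second limit identifies the error $f-f_0$ as a function. To first order it is $-R_{J(\sigma)}$, the bias of a kernel estimator of infinite order. This is why the positivity of $k_\sigma$ does not limit adaptation. The classical BIC for $\mathcal T_J$, which has $2J$ free parameters, would correspond to $\kappa=1$.

To define the clusters, write the model with latent locations: given $(P,\sigma)$, the $Z_i$ are i.i.d. from $P$, and $X_i$ has density $k_\sigma(\cdot-Z_i)$. Let $\theta_1<\dots<\theta_K$ be the distinct values of $Z_1,\dots,Z_n$ in $[0,1)$, let $n_1,\dots,n_K$ be their multiplicities, and put $\theta_{K+1}=\theta_1+1$.

**THEOREM 2.2.** *Suppose that Assumptions A and K hold, and consider the Dirichlet prior or the finite mixture prior. Then, under the posterior,*

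$$
\frac K{J(\sigma)}\to1,\qquad
\sum_{l=1}^K\Big|\theta_{l+1}-\theta_l-\frac1K\Big|\to0,\qquad
\sum_{l=1}^K\Big|\frac{n_l}n-\frac{f_0(\theta_l)}K\Big|\to0 .
$$

Hence all but $o(K)$ gaps equal $(1+o(1))/K$, and the empirical distribution of the cluster locations tends to the uniform distribution, for every $f_0$ and $G$. The shape of $f_0$ appears in the cluster sizes. We make no claim about the clusters under the hierarchical prior.

When the bias has an exact order, all these quantities are explicit.

**COROLLARY 2.1.** *Assume in addition that $b(J)\sim BJ^{-2\beta}$, and put*

$$
J_n^\circ=\Big(\frac{\beta Bn}{\kappa\log n}\Big)^{1/(2\beta+1)} .
$$

*Then $-\log m_n=(1+o_P(1))\,\kappa\,(1+\frac1{2\beta})\,J_n^\circ\log n$. Under the posterior,*

$$
J(\sigma)\sim J_n^\circ,\qquad
\sigma\sim\frac1{J_n^\circ}\Big(\frac{2\beta\log n}{2\beta+1}\Big)^{1/r},\qquad
\|f-f_0\|_0^2\sim B^{\frac1{2\beta+1}}\Big(\frac{\kappa\log n}{\beta n}\Big)^{\frac{2\beta}{2\beta+1}},
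$$

*and, with $J=J(\sigma)$,*

$$
\|f-f_0\|_0^2\sim\frac{2J\log J}{n}\Big(\frac r{r+1}+\frac{a\log J}{\log(n/J)}\Big). \tag{2.4}
$$

The right side of (2.4) involves no unknown quantity. For the priors of Theorem 2.2, $J$ may be replaced by $K$, so the number of clusters yields an asymptotically exact estimate of the loss.

**COROLLARY 2.2.** *Consider two choices of prior and kernel, with constants $\kappa<\kappa'$. Under Assumption A, the Bayes factor in favour of the first exceeds $e^{c\Lambda_n}$ with probability tending to one. If $b(J)\sim BJ^{-2\beta}$, the ratio of the two posterior losses $\|f-f_0\|_0$ tends to $(\kappa/\kappa')^{\beta/(2\beta+1)}<1$.*

So a Gamma prior on the Dirichlet mass is strictly better than any fixed mass, and the Cauchy kernel is strictly better than the normal kernel. For $\beta=2$ the values of $\kappa$ are as follows.

| | Normal kernel | Cauchy kernel |
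|---|---|---|
| Dirichlet prior | $11/15$ | $9/15$ |
| Hierarchical Dirichlet prior | $8/15$ | $6/15$ |

## 3. Approximation of a smooth density by random mixtures

Set

$$
\sigma_-=\frac1{N_n\log^2n},\qquad \sigma_+=\frac{(\log n)^{1+2/c_0}}{N_n},\qquad I_n=[\sigma_-,\sigma_+],\qquad \rho_n=\varepsilon_n(\log n)^{2+1/r}.
$$

All estimates in this section hold for large $n$ and are uniform in $\sigma\in I_n$. We abbreviate $\lambda_\sigma(j)$ to $\lambda_j$.

On $I_n$ we have $\log(n\sigma)\sim2\beta\log N_n$. By (1.3), for each fixed $u>0$,

$$
J(\sigma)\sim\sigma^{-1}(2\beta\log N_n)^{1/r},\qquad \lambda_{\lfloor uJ(\sigma)\rfloor}=N_n^{-\beta u^r+o(1)} . \tag{3.1}
$$

In particular, $J(\sigma)/N_n$ lies between two powers of $\log n$. Put $\tau=2\beta r/(r+1)$, so that $\kappa\log n\sim(a+\tau)\log N_n$. Summing (1.3) over $j$ gives

$$
\prod_{j=1}^J\frac1{n\lambda_j^2}=N_n^{-(1+\tau+o(1))J}\qquad\text{whenever }J\sim J(\sigma). \tag{3.2}
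$$

### 3.1. Truncation and deconvolution

The first lemma shows that a mixture has little energy beyond its cutoff.

**LEMMA 3.1.** *Let $f=f_{P,\sigma}$, where $P$ is any probability.*

(i) *We have $\|f-S_Lf\|_\infty\le n^{-2}$ if $\sigma\in I_n$ and $L\ge CJ(\sigma)$, and also if $\sigma>\sigma_+$ and $L\ge N_n/\log n$.*

(ii) *If $\sigma\in I_n$ and $J=J(\sigma)$, then $\|f-S_Jf\|_2^2\le C(J/n)\|S_Jf\|_2^2$.*

PROOF. (i) The norm is at most $2\sum_{j>L}\lambda_j$. In the first case, for $C$ large, (3.1) bounds each term with $j\le\sigma^{-3/2}$ by $n^{-4}$, and there are $o(n)$ such terms. By (1.2), the remaining terms have a sum smaller than any power of $1/n$. In the second case, (1.2) bounds the sum by $Cn\exp(-c\log^2n)$.

(ii) We use a classical argument of Wiener. Let $F_m=\sum_{|j|<m}(1-|j|/m)e_j\ge0$ be the Fejér kernel, with $m=\lfloor1/\sigma\rfloor$. The numbers $|\hat P(j)|^2$ are the Fourier coefficients of a symmetric probability $\nu$. For every integer $j_0$,

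$$
\sum_j\Big(1-\frac{|j-j_0|}m\Big)_+|\hat P(j)|^2=\int e_{j_0}F_m\,d\nu\le\int F_m\,d\nu\le\sum_{|j|<m}|\hat P(j)|^2\le C\|S_Jf\|_2^2 ,
$$

since $\lambda_m\ge c$ and $m\le J$. Take $L=\lceil CJ\rceil$ as in (i) and sum over $j_0\in m\mathbb Z$ with $|j_0|\le L+m$. This gives

$$
\sum_{|j|\le L}|\hat P(j)|^2\le C\sigma J\|S_Jf\|_2^2 .
$$

For $|j|>J$ we have $\lambda_j^2<1/(n\sigma)$, and the frequencies beyond $L$ contribute at most $n^{-4}$. Since $\|S_Jf\|_2\ge1$, the claim follows. □

Below the cutoff, the kernel can be inverted.

**LEMMA 3.2.** *Let $q_J=\sum_{|j|\le J}\lambda_j^{-1}\hat f_0(j)e_j$.*

(i) *For fixed $u<1$, $\|q_J-f_0\|_\infty\to0$ uniformly in $1/\sigma\le J\le uJ(\sigma)$.*

(ii) *There is a sequence $u_n\uparrow1$ such that, with $J^-(\sigma)=\lfloor u_nJ(\sigma)\rfloor$,*

$$
\sup\big\{\|S_{J^-(\sigma)}P-f_0\|_2:\ \sigma\in I_n,\ \|f_{P,\sigma}-f_0\|_0\le2\rho_n\big\}\to0 .
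$$

PROOF. Summation by parts gives

$$
q_J-f_0=\sum_{j=0}^{J-1}(\lambda_{j+1}^{-1}-\lambda_j^{-1})R_j-\lambda_J^{-1}R_J ,
$$

and the coefficients in the sum are nonnegative. Let $j_1=\lfloor1/(\sigma\log n)\rfloor$. The terms with $j<j_1$ contribute at most $C(\lambda_{j_1}^{-1}-1)=o(1)$ in supremum norm. For $j\ge j_1$ we have $\|R_j\|_\infty\le N_n^{-\beta+o(1)}$. By (3.1), the other terms therefore contribute at most

$$
2\lambda_J^{-1}N_n^{-\beta+o(1)}\le N_n^{-\beta(1-u^r)+o(1)} .
$$

This proves (i).

For fixed $u<1$, $J=\lfloor uJ(\sigma)\rfloor$ and $P$ as in (ii), we have $\|S_JP-q_J\|_2\le C\rho_n/\lambda_J\to0$. Thus (ii) holds with any fixed $u<1$ in place of $u_n$, and hence with $u_n\uparrow1$ slowly enough. □

### 3.2. The moments of the mixing distribution

Write $c_j=\hat P(j)$ and $\mathbf c=(c_1,\dots,c_J)\in\mathbb C^J$. Let $T_j=(c_{s-t})_{0\le s,t<j}$ be the Toeplitz matrix of size $j$, and $D_j=\det T_j$, with $D_0=1$. Let $\mathcal M_J$ be the set of $\mathbf c$ for which $T_{J+1}$ is positive definite. We use two known results.

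The first is the parametrization by Verblunsky coefficients [20, Sections 1.5 and 1.7]. There is a diffeomorphism $(\alpha_0,\dots,\alpha_{J-1})\mapsto\mathbf c$ from the open unit polydisc onto $\mathcal M_J$, consistent in $J$, such that

$$
\frac{D_{j+1}}{D_j}=\prod_{i<j}(1-|\alpha_i|^2),\qquad c_{j+1}=\alpha_j\frac{D_{j+1}}{D_j}+V_j , \tag{3.3}
$$

where $V_j$ is a polynomial in $\alpha_0,\dots,\alpha_{j-1}$ and their conjugates. This map is triangular, so its real Jacobian is $D_J^2$. Note also that $D_{j+1}\le D_j\le1$.

The second is due to Killip and Nenciu [10, Proposition 4.2]. Put $\varphi_t(z)=(t/\pi)(1-|z|^2)^{t-1}$ for $|z|<1$, and $\Delta(\theta)=\prod_{l<l'}|e_1(\theta_l)-e_1(\theta_{l'})|$. Let $P$ have $k$ atoms with joint density proportional to $\Delta^{2\gamma}$, and Dirichlet$(\gamma,\dots,\gamma)$ weights independent of the atoms. Then

$$
\alpha_0,\dots,\alpha_{k-2}\ \text{ are independent, and }\alpha_j\text{ has density }\varphi_{\gamma(k-1-j)} . \tag{3.4}
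$$

Let $\mathcal U_k$ denote the law of a measure with $k$ i.i.d. uniform atoms and independent weights uniform on the simplex.

**PROPOSITION 3.1.** (i) *Under $\mathcal D(M\,\mathrm{Leb})$, the Verblunsky coefficients are i.i.d. with density $\varphi_M$. Consequently $\mathbf c$ has the Lebesgue density*

$$
\Big(\frac M\pi\Big)^J\Big(\frac{D_{J+1}}{D_J}\Big)^{M-1}\frac1{D_J^2}\qquad\text{on }\mathcal M_J . \tag{3.5}
$$

(ii) *For Borel $A\subset\mathcal M_J$, $\ \mathcal U_{J+1}(\mathbf c\in A)\ge e^{-J-1}J!\,\pi^{-J}\operatorname{vol}(A)$.*

PROOF. (i) Take $\gamma=M/k$ in (3.4) and let $k\to\infty$. Hadamard's inequality gives $\Delta^2\le k^k$. Since $\int\log\Delta=0$, Jensen's inequality gives $\int\Delta^{2\gamma}\ge1$. The joint density of the atoms is therefore at most $k^M$. For i.i.d. uniform points, a fixed deviation of the empirical mean of a bounded function has exponentially small probability. Hence the empirical measure of the atoms converges weakly to Leb, in probability.

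Given the atoms, $P$ is a Dirichlet process whose base measure is $M$ times this empirical measure. The Dirichlet process is weakly continuous in its base measure [6, Chapter 4], so $P$ converges in law to $\mathcal D(M\,\mathrm{Leb})$. The limit has infinite support almost surely, so that $\mathbf c\in\mathcal M_J$, where the $\alpha_j$ are continuous functions of $\mathbf c$. Passing to the limit in (3.4) gives their law. Formula (3.5) follows from (3.3).

(ii) Take $\gamma=1$ and $k=J+1$. The resulting law has density $\Delta^2/k!\le e^k$ with respect to $\mathcal U_k$. By (3.3) and (3.4), under this law $\mathbf c$ has density $J!\,\pi^{-J}/D_J\ge J!\,\pi^{-J}$ on $\mathcal M_J$. □

Closeness of $f_{P,\sigma}$ to $f_0$ controls most eigenvalues of $T_{J+1}$, but not all of them. It therefore gives no pointwise upper bound on (3.5). The next result shows that each uncontrolled eigenvalue costs only a power of $n$.

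**PROPOSITION 3.2.** *Let $n\ge16$, $1\le m\le J\le n$, $0<M\le n$ and $0<\zeta\le1$. Let $A\subset\mathbb C^J$ be a Borel set and $A^+$ its closed Euclidean $n^{-3}$-neighbourhood. Let $\mathcal E$ be the event that $\mathbf c\in A$ and that $T_{J+1}$ has at most $m$ eigenvalues below $\zeta$. Then*

$$
\mathcal D(M\,\mathrm{Leb})(\mathcal E)\le2\,M^{J-m}\,(2/\zeta)^{2J+2}\,n^{15m}\operatorname{vol}(A^+).
$$

PROOF. A sample of size $m$ from $P\sim\mathcal D(M\,\mathrm{Leb})$ has distinct values with probability $M^m/(M)_m$. On this event the values are i.i.d. uniform, and the conditional law of $P$ is given by conjugacy. Thus, for every measurable $h\ge0$,

$$
Eh(P)\ge\frac{M^m}{(M)_m}\,Eh\big((1-S)P+SQ\big), \tag{3.6}
$$

where $S\sim\mathrm{Beta}(m,M)$, $Q\sim\mathcal U_m$ and $P$ are independent.

Write $P'=(1-S)P+SQ$ and $SQ=\sum_{i\le m}s_i\delta_{\theta_i}$. The $s_i$ have joint density $(M)_m(1-\sum_is_i)^{M-1}$. We restrict them to $[n^{-5},2n^{-5}]$. Then $1-S\ge1/2$ and $(1-S)^{M-1}\ge1/2$, and $P\in\mathcal E$ implies $\mathbf c(P')\in A^+$.

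The Toeplitz matrix of $P'$ is $W+\sum_is_iv_iv_i^*$, where $W=(1-S)T_{J+1}(P)$ and $v_i=(\bar e_j(\theta_i))_{0\le j\le J}$. The $v_i$ are independent and $Ev_iv_i^*=I$. For any matrix $W'$,

$$
E\det(W'+sv_iv_i^*)=\det W'+s\operatorname{tr}\operatorname{adj}W'=(1+s\partial_t)\det(W'+tI)\big|_{t=0},
$$

an identity familiar from [12]. Iterating it,

$$
E_\theta D_{J+1}(P')=\prod_{i=1}^m(1+s_i\partial_t)\det(W+tI)\Big|_{t=0}.
$$

All terms of the expansion are nonnegative, because $W$ is positive semidefinite. The term of order $m$ is at least $\prod_is_i$ times the product of the $J+1-m$ largest eigenvalues of $W$. For $P\in\mathcal E$, this gives

$$
E_\theta D_{J+1}(P')^2\ge\big(E_\theta D_{J+1}(P')\big)^2\ge n^{-10m}(\zeta/2)^{2J+2}.
$$

Now apply (3.6) with $h=D_{J+1}^2\mathbf 1\{\mathbf c\in A^+\}$. The right side is at least

$$
\tfrac12M^mn^{-15m}(\zeta/2)^{2J+2}\,\mathcal D(M\,\mathrm{Leb})(\mathcal E).
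$$

By (3.5), the left side equals $(M/\pi)^J\int_{A^+\cap\mathcal M_J}(D_{J+1}/D_J)^{M+1}\,d\mathbf c$, which is at most $M^J\operatorname{vol}(A^+)$. □

### 3.3. Prior mass

Let $\mathcal F_n$ be the event that $\sigma\ge\sigma_-$, with the further condition $M\le N_n\log^2n$ for the hierarchical prior and $k\le N_n\sqrt{\log n}$ for the finite mixture prior. In each case,

$$
\Pi(\mathcal F_n^c)\le\exp(-c\Lambda_n\sqrt{\log n}). \tag{3.7}
$$

Write $\mathcal B_\sigma(\rho)=\{P:\|f_{P,\sigma}-f_0\|_0\le\rho\}$.

**THEOREM 3.1.** *For each of the three priors, uniformly in $\sigma\in I_n$,*

$$
\Pi\big(\mathcal F_n\cap\mathcal B_\sigma(\rho_n)\mid\sigma\big)\le\exp\{-(\kappa-o(1))J(\sigma)\log n+o(\Lambda_n)\}. \tag{3.8}
$$

*If $u<1$ is fixed and $cN_n\le J^*\le uJ(\sigma)\le CN_n$, then for some constant $C'$,*

$$
\Pi\big(\|f-S_{J^*}f_0\|_2^2\le C'N_n/n\mid\sigma\big)\ge\exp\{-\kappa J(\sigma)\log n-o(\Lambda_n)\}. \tag{3.9}
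$$

PROOF. We first record how to change the base measure. If $S\sim\mathrm{Beta}(x,y)$ with $y\le n$, then

$$
\Pr(S\le n^{-4})\ge\frac y{2(x+y)}\,n^{-4x}. \tag{3.10}
$$

This follows by integrating the density and using $\Gamma(x+y+1)\ge\Gamma(x+1)\Gamma(y+1)$. If $\nu\le\nu'$ and $P\sim\mathcal D(\nu)$, then $(1-S)P+SQ\sim\mathcal D(\nu')$, for independent $Q\sim\mathcal D(\nu'-\nu)$ and $S\sim\mathrm{Beta}((\nu'-\nu)(\mathbb T),\nu(\mathbb T))$. When $S\le n^{-4}$, this replacement changes the mixture density by at most $n^{-3}$, since $\|k_\sigma\|_\infty\le C/\sigma=o(n)$.

*Upper bound.* Let $J=J^-(\sigma)$ and $P\in\mathcal B_\sigma(2\rho_n)$. By Lemma 3.2(ii), the squared Hilbert–Schmidt norm of $T_{J+1}(P)-T_{J+1}(f_0)$ is at most

$$
(J+1)\|S_JP-S_Jf_0\|_2^2=o(J).
$$

Since $T_{J+1}(f_0)\ge\mu I$, the min–max principle shows that at most $m=o(J)$ eigenvalues of $T_{J+1}(P)$ lie below $\mu/2$.

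Also, $\mathbf c$ lies in the ellipsoid $A=\{\sum_{j=1}^J|\lambda_jc_j-\hat f_0(j)|^2\le C\rho_n^2\}$. As $n\rho_n^2/J$ is at most a power of $\log n$, (3.2) gives

$$
\operatorname{vol}(A^+)\le(C\rho_n^2/J)^J\prod_{j=1}^J\lambda_j^{-2}\le N_n^{-(1+\tau-o(1))J}.
$$

Proposition 3.2 now yields, uniformly in $M\le n$,

$$
\mathcal D(M\,\mathrm{Leb})(\mathcal B_\sigma(2\rho_n))\le\max(M,1)^{J(\sigma)}N_n^{-(1+\tau-o(1))J(\sigma)} . \tag{3.11}
$$

With $M\le N_n\log^2n$, this proves (3.8) for the hierarchical prior.

Next compare $MG$ with $Mg_+\mathrm{Leb}$, using (3.10). For $M\le N_n^{1/2}$ the cost is $2g_+n^{4Mg_+}=e^{o(J(\sigma))}$. Hence

$$
\mathcal D(MG)(\mathcal B_\sigma(\rho_n))\le\max(M,1)^{J(\sigma)}N_n^{-(1+\tau-o(1))J(\sigma)}\qquad(M\le N_n^{1/2}). \tag{3.12}
$$

This proves (3.8) for the Dirichlet prior.

For the finite mixture prior, the law of $P$ given $k$ is at most $g_+^k\,\mathcal U_k$. Use (3.6) with $m=k$, $M=N_n/\log n$ and $h$ the indicator of $\mathcal B_\sigma(2\rho_n)$, and apply (3.10) to $1-S$. For $k\le N_n\sqrt{\log n}$, the factors $g_+^k$, $(M)_k/M^k$ and $2(1+M/k)n^{4M}$ are all $e^{o(\Lambda_n)}$. So (3.11) gives

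$$
\Pi(\mathcal B_\sigma(\rho_n)\mid\sigma,k)\le e^{o(\Lambda_n)}N_n^{-(\tau-o(1))J(\sigma)} . \tag{3.13}
$$

The rank of $T_{J+1}(P)$ is at most $k$. By the eigenvalue bound above, the left side of (3.13) vanishes unless $k\ge(1-o(1))J(\sigma)$. These values of $k$ have prior probability at most $N_n^{-(a-o(1))J(\sigma)}$, and (3.8) follows.

*Lower bound.* Now let $J=J(\sigma)$ and $q=q_{J^*}$. By Lemma 3.2(i), $q\ge3\mu/4$. Put

$$
t_j^2=\frac1{n\lambda_j^2(\log n)^{2+1/r}},\qquad1\le j\le J .
$$

Since $n\lambda_j^2\ge1/\sigma$, (3.1) gives $\sum_jt_j^2\le C/\log^2n$. Let the $z_j$ be independent and uniform on the discs $|z_j|\le t_j$. The Salem–Zygmund inequality [9, Chapter 6] gives

$$
E\Big\|\sum_{j=1}^Jz_je_j\Big\|_\infty\le C\Big(\log J\sum_jt_j^2\Big)^{1/2}\to0 .
$$

Therefore, by (3.2), the set

$$
A=\Big\{(\hat q(j)+z_j)_{j\le J}:\ |z_j|\le t_j\text{ for all }j,\ \Big\|2\operatorname{Re}\sum_jz_je_j\Big\|_\infty\le\mu/4\Big\}
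$$

has volume at least $\frac12\pi^J\prod_jt_j^2=N_n^{-(1+\tau+o(1))J}$.

If $\mathbf c(P)\in A$, then $\|S_Jf-S_{J^*}f_0\|_2^2=2\sum_j\lambda_j^2|z_j|^2\le2J/n$. By Lemma 3.1(ii), the event in (3.9) then holds, whatever the higher moments of $P$.

Each point of $A$ is the moment vector of a probability density bounded below by $\mu/2$. So on $A$ we have $T_{J+1}\ge(\mu/2)I$, whence $A\subset\mathcal M_J$ and $D_{J+1}/D_J\ge\mu/2$. By (3.5),

$$
\mathcal D(M\,\mathrm{Leb})(\mathbf c\in A)\ge(M/\pi)^J(\mu/2)^M\operatorname{vol}(A).
$$

We conclude separately for each prior.

- For the Dirichlet prior, use this bound with mass $Mg_-$ and pass to $MG$ by (3.10). The cost is a fixed power of $n$.
- For the hierarchical prior, restrict $M$ to $[N_n,2N_n]$. This has prior probability $e^{-O(N_n)}$.
- For the finite mixture prior, take $k=J+1$. Proposition 3.1(ii) gives the lower bound $p(J+1)(g_-/e)^{J+1}J!\,\pi^{-J}\operatorname{vol}(A)$.

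In each case the probability is at least $N_n^{-(a+\tau+o(1))J}$, which is (3.9). □

## 4. Proofs of Theorems 2.1 and 2.2

We need two further facts. The first compares the two projections of $f_0$.

**LEMMA 4.1.** *If $0\le\delta\le1$ and $\Gamma_n(J)\le\Gamma_n^*+\delta\Lambda_n$, then $\|S_Jf_0-p_J\|_2^2\le(C\delta+o(1))\varepsilon_n^2$.*

PROOF. We have $J\asymp N_n$. Let $m=\lfloor\sqrt J\rfloor$ and $v=(f_0-p_{J+m})/f_0$. By the definition of $p_{J+m}$, $S_{J+m}v=0$. Hence $S_J(v\,S_mf_0)=0$, and

$$
\|S_J(f_0-p_{J+m})\|_2=\|S_J(vR_m)\|_2\le\|R_m\|_\infty\|v\|_2=o(\varepsilon_n).
$$

Since $\Gamma_n(J+m)\ge\Gamma_n^*$, we also have

$$
\|p_{J+m}-p_J\|_0^2=b(J)-b(J+m)\le(2\delta+o(1))\varepsilon_n^2 .
$$

Finally, $S_Jf_0-p_J=S_J(f_0-p_{J+m})+S_J(p_{J+m}-p_J)$. □

The second is an expansion of the likelihood, proved in Appendix A. Write $d=\|f-f_0\|_0$.

**LEMMA 4.2.** *There is a sequence $\eta_n\to0$ such that, with probability tending to one, simultaneously for all $P$ and all $\sigma\ge\sigma_-$,*

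$$
\big|\ell_n(f)+nd^2/2\big|\le\eta_n\big(nd^2+\Lambda_n+\mathbf 1_{\{\sigma\in I_n\}}J(\sigma)\log n\big)\quad\text{if }d\le\rho_n,
$$

$$
\ell_n(f)\le-n\rho_n^2/4\quad\text{if }d>\rho_n .
$$

From now on we work on the event of Lemma 4.2.

### 4.1. Proof of Theorem 2.1

*Lower bound on $m_n$.* Let $J^*$ minimize $\Gamma_n$, put $s=(2\beta\log N_n)^{1/r}/J^*$, and fix $\eta\in(0,1/10)$. The interval $[(1-2\eta)s,(1-\eta)s]$ lies in $I_n$ and has prior probability $e^{-o(\Lambda_n)}$, by (2.1). On this interval, (3.1) gives

$$
J^*\le(1-\eta/2)J(\sigma),\qquad J(\sigma)\le(1+3\eta)J^* .
$$

On the event in (3.9), Lemma 4.1 with $\delta=0$ gives $d^2=b(J^*)+o(\varepsilon_n^2)$. Lemma 4.2 and (3.9) therefore yield

$$
\log m_n\ge-\frac n2b(J^*)-(1+3\eta)\kappa J^*\log n-o(\Lambda_n).
$$

Since $\eta$ is arbitrary,

$$
\log m_n\ge-\Gamma_n^*-o(\Lambda_n). \tag{4.1}
$$

*Negligible sets.* With probability tending to one, each of the sets $\mathcal F_n^c$, $\mathcal F_n\cap\{d>\rho_n\}$ and $\{\sigma>\sigma_+\}$ contributes at most $\exp(-c\Lambda_n\sqrt{\log n})$ to $m_n$. For the first set, this follows from (3.7) and Markov's inequality, because $e^{\ell_n(f)}$ has expectation one. For the second, it follows from Lemma 4.2. On the third, Lemma 3.1(i) gives

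$$
d\ge b(\lceil N_n/\log n\rceil)^{1/2}-Cn^{-2}\ge c\,\varepsilon_n(\log n)^\beta,
$$

and Lemma 4.2 applies again.

*The remaining set.* On $\mathcal G_n=\mathcal F_n\cap\{\sigma\in I_n,\ d\le\rho_n\}$, define

$$
H=\frac n2d^2+\kappa J(\sigma)\log n .
$$

For each $\sigma\in I_n$, bound the likelihood by its supremum, using Lemma 4.2, and bound the prior mass by (3.8). For every $h\ge0$, this gives

$$
\int_{\mathcal G_n\cap\{H\ge h\}}e^{\ell_n}\,d\Pi(\cdot\mid\sigma)\le\exp\{-(1-o(1))h+o(\Lambda_n)\}. \tag{4.2}
$$

Suppose that $H\le\Gamma_n^*+\Lambda_n$, and put $J=J(\sigma)$. Then $J\le CN_n$ and $d\le C\varepsilon_n$. Lemma 3.1(ii) gives $\|f-S_Jf\|_2^2\le CN_n/n=o(\varepsilon_n^2)$. By Pythagoras' theorem for $\|\cdot\|_0$,

$$
d^2=b(J)+\|S_Jf-p_J\|_0^2+o(\varepsilon_n^2),\qquad
H=\Gamma_n(J)+\frac n2\|S_Jf-p_J\|_0^2+o(\Lambda_n). \tag{4.3}
$$

Consequently,

$$
H\ge\Gamma_n^*-o(\Lambda_n)\quad\text{everywhere on }\mathcal G_n . \tag{4.4}
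$$

Together with (4.2), this gives $\log m_n\le-\Gamma_n^*+o(\Lambda_n)$. In view of (4.1), (2.2) is proved.

Now fix $\delta\in(0,1/2)$. By (4.1) and (4.2), the posterior probability of $\mathcal G_n\cap\{H<\Gamma_n^*+\delta\Lambda_n\}$ tends to one. On this set, (4.3) gives

$$
\Gamma_n(J)\le\Gamma_n^*+2\delta\Lambda_n,\qquad \|S_Jf-p_J\|_0^2\le4\delta\varepsilon_n^2,\qquad |d^2-b(J)|\le5\delta\varepsilon_n^2 .
$$

The first inequality implies $b(J)\asymp\varepsilon_n^2$. With the second and Lemma 4.1, it also implies $\|f-S_Jf_0\|_2^2\le C\delta\varepsilon_n^2$. As $\delta$ is arbitrary, (2.3) follows. □

### 4.2. Proof of Theorem 2.2

Let $\mathcal S_n=\{\sigma\in I_n:cN_n\le J(\sigma)\le CN_n\}$. By the preceding proof, for suitable constants the posterior probability of $\mathcal G_n\cap\{\sigma\in\mathcal S_n\}$ tends to one. We first show that, for every $\delta>0$,

$$
\Pi\big(K>J(\sigma)+\delta N_n\mid X^n\big)\to0\quad\text{in probability}. \tag{4.5}
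$$

Consider the Dirichlet prior and put $z=N_n^{1/4}$. By the Pólya urn scheme, the law of $(Z_1,\dots,Z_n)$ under $\mathcal D(zMG)$ has density $z^K(M)_n/(zM)_n$ with respect to its law under $\mathcal D(MG)$. Hence

$$
E\big[z^{K-J(\sigma)}\mathbf 1_{\{\sigma\in\mathcal S_n\}}\mid X^n\big]
=\frac{(zM)_n}{(M)_n\,m_n}\int_{\mathcal S_n}z^{-J(\sigma)}\int e^{\ell_n}\,d\mathcal D(zMG)\,d\pi_\sigma .
$$

Apply (3.12) with mass $zM$. Compared with (3.8), it has an extra factor $z^{J(\sigma)}$, which cancels here. So Lemma 4.2 and (4.4) bound the double integral by $\exp\{-\Gamma_n^*+o(\Lambda_n)\}$. Moreover,

$$
(zM)_n/(M)_n\le z\exp\{zM(1+\log n)\}=e^{o(\Lambda_n)} .
$$

By (4.1), the conditional expectation is at most $e^{o(\Lambda_n)}$. Since $z^{\delta N_n}\ge e^{c\delta\Lambda_n}$, Markov's inequality gives (4.5).

For the finite mixture prior we have $K\le k$. For $\sigma\in\mathcal S_n$, the event $k>J(\sigma)+\delta N_n$ has prior probability at most $N_n^{-(a-o(1))(J(\sigma)+\delta N_n)}$. By (3.13), restricting to this event multiplies the right sides of (3.8) and (4.2) by $e^{-c\delta\Lambda_n}$. Then (4.1) and (4.4) give (4.5).

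Next write $P=Q+Q_0$, where $Q=\sum_{l\le K}w_l\delta_{\theta_l}$ is the restriction of $P$ to the occupied atoms, and let $w_0=Q_0(\mathbb T)$. Condition on the data, $\sigma$, the $Z_i$ and, for the finite mixture prior, $k$. The vector $(w_0,w_1,\dots,w_K)$ is then Dirichlet. Its parameters are $(M,n_1,\dots,n_K)$ for the Dirichlet prior and $(k-K,n_1+1,\dots,n_K+1)$ for the finite mixture prior. We have just shown that $K$ and $k$ may be taken to be at most $CN_n$. The Dirichlet means and variances then give

$$
Ew_0\le CN_n/n,\qquad E\sum_{l=1}^K\Big|w_l-\frac{n_l}n\Big|\le C\sqrt{N_n/n}. \tag{4.6}
$$

Put $J=J^-(\sigma)$. We have $\|S_JQ_0\|_2\le w_0\sqrt{2J+1}$, and $N_n^{3/2}/n\to0$. Lemma 3.2(ii) thus shows that $\|S_JQ-f_0\|_2\to0$ under the posterior. By (4.5), also $(K/J-1)_+\to0$ under the posterior. These are the hypotheses of the deterministic Lemma B.1. Its conclusions, with (4.6), prove the theorem. □

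### 4.3. Proofs of the corollaries

If $b(J)\sim BJ^{-2\beta}$, then

$$
\frac{\Gamma_n(\lfloor tJ_n^\circ\rfloor)}{\kappa J_n^\circ\log n}\to t+\frac{t^{-2\beta}}{2\beta}
$$

uniformly on compact subsets of $(0,\infty)$. The limit has its unique minimum at $t=1$. Theorem 2.1 and (3.1) now give all the statements of Corollary 2.1 except (2.4). For (2.4), use $b(J_n^\circ)\sim\kappa J_n^\circ\log n/(\beta n)$, together with $\log n\sim(2\beta+1)\log J_n^\circ$.

For Corollary 2.2, let $J'\asymp N_n$ minimize the criterion with constant $\kappa'$. The two minima differ by at least $(\kappa'-\kappa)J'\log n\ge c\Lambda_n$, and (2.2) gives the bound on the Bayes factor. The ratio of the losses follows from Corollary 2.1. □

## APPENDIX A: PROOF OF LEMMA 4.2

Let $\mathcal L$ be the set of powers of two in $[N_n,N_n(\log n)^{3+1/r}]$. It has $O(\log\log n)$ elements. For $L\in\mathcal L$, put

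$$
\mathcal V_L=\{g/f_0:\ g\in\mathcal T_L+\mathbb Rf_0\}.
$$

Each such $g$ is an $L^2$-orthogonal sum $p+tR_L$ with $p\in\mathcal T_L$. We have $\|p\|_\infty^2\le(2L+1)\|p\|_2^2$, and Assumption A gives $\|R_L\|_\infty^2\le L\|R_L\|_2^2$ for large $n$. Therefore

$$
\|v\|_\infty^2\le CL\,P_0v^2\qquad(v\in\mathcal V_L). \tag{A.1}
$$

Let $(\psi_i)$ be an orthonormal basis of $\mathcal V_L$ in $L^2(P_0)$. By (A.1), $\sum_i\psi_i^2\le CL$, so

$$
E\sum_in\big((\mathbb P_n-P_0)\psi_i\big)^2\le CL,\qquad
E\sum_{i,i'}\big((\mathbb P_n-P_0)\psi_i\psi_{i'}\big)^2\le CL^2/n .
$$

Since $\beta>1/2$, we have $L^2/n\le n^{-c}$. By Markov's inequality and a union bound, with probability tending to one, for all $L\in\mathcal L$ and $v\in\mathcal V_L$,

$$
n\big((\mathbb P_n-P_0)v\big)^2\le L\sqrt{\log n}\;P_0v^2,\qquad
|\mathbb P_nv^2-P_0v^2|\le P_0v^2/\log n . \tag{A.2}
$$

Let $f$ be any density within $n^{-2}$ of $\mathcal T_L+\mathbb Rf_0$ in supremum norm, with $d\le\rho_n$. Then $v=f/f_0-1$ is within $Cn^{-2}$ of $\mathcal V_L$, and $P_0v=0$, $P_0v^2=d^2$. By (A.1), $\|v\|_\infty\le C\sqrt L\rho_n\to0$. Hence

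$$
\ell_n(f)=n\mathbb P_nv-(\tfrac12+o(1))\,n\mathbb P_nv^2,
$$

and (A.2) gives, uniformly in such $f$,

$$
|\ell_n(f)+nd^2/2|\le\big(nd^2L\sqrt{\log n}\big)^{1/2}+o(nd^2)+o(1)=o(nd^2+L\log n). \tag{A.3}
$$

For a mixture with $\sigma\ge\sigma_-$, Lemma 3.1(i) provides a suitable $L\in\mathcal L$ with $L\le C(N_n+\mathbf 1_{\{\sigma\in I_n\}}J(\sigma))$. This proves the first assertion.

If $d>\rho_n$, put $t=\rho_n/d$ and $f_t=f_0+t(f-f_0)$. Estimate (A.3) applies to $f_t$, and $L\log n=o(n\rho_n^2)$. Thus $\ell_n(f_t)\le-n\rho_n^2/4$. Since $\ell_n$ is concave and $\ell_n(f_0)=0$, we get $\ell_n(f)\le\ell_n(f_t)/t\le-n\rho_n^2/4$. □

## APPENDIX B: LEMMA B.1

A measure that matches $J$ Fourier coefficients of $f_0$ with only about $J$ atoms must have nearly equal gaps.

**LEMMA B.1.** *Consider a sequence of positive measures $Q=\sum_{l=1}^Kw_l\delta_{\theta_l}$, with $0\le\theta_1<\dots<\theta_K<1$, and integers $J\to\infty$. Suppose that $K\le(1+o(1))J$ and $\|S_JQ-f_0\|_2\to0$. Then*

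$$
K/J\to1,\qquad \sum_l\Big|w_l-\frac{f_0(\theta_l)}K\Big|\to0,\qquad \sum_l\Big|\theta_{l+1}-\theta_l-\frac1K\Big|\to0 .
$$

PROOF. Let $m=\lfloor\sqrt J\rfloor$, $L=J-m$ and $h=F_m*(1/f_0)$. Then $h$ is positive, belongs to $\mathcal T_m$, and tends to $1/f_0$ uniformly. Let $Q'=hQ$, with weights $v_l=h(\theta_l)w_l$. Since $S_LQ'=S_L(h\,S_JQ)$, we have $\|S_LQ'-1\|_2\to0$. Consequently $\sum_lv_l\to1$, and

$$
L\sum_lv_l^2+\sum_{l\ne l'}v_lv_{l'}F_L(\theta_l-\theta_{l'})=\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)|\hat Q'(j)|^2\to1 . \tag{B.1}
$$

Both terms on the left are nonnegative. By the Cauchy–Schwarz inequality, the first is at least $(1-o(1))L/K\ge1-o(1)$. It follows that $K/L\to1$, that $K\sum_lv_l^2\to1$, and that the second term tends to zero. Hence

$$
\Big(\sum_l|v_l-1/K|\Big)^2\le K\sum_l(v_l-1/K)^2\to0 .
$$

Since $1/h\to f_0$ uniformly, this proves the first two assertions.

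Fix $\eta\in(0,1/2)$. For $0<x\le(1-\eta)/L$,

$$
F_L(x)=\frac1L\Big(\frac{\sin\pi Lx}{\sin\pi x}\Big)^2\ge\frac{L\sin^2(\pi\eta)}{\pi^2}.
$$

All but $o(K)$ indices $l$ satisfy $\min(v_l,v_{l+1})\ge1/(2K)$. Each such index with $\theta_{l+1}-\theta_l\le(1-\eta)/L$ contributes at least $c_\eta/K$ to the second term of (B.1). So all but $o(K)$ gaps exceed $(1-\eta)/L$. As the gaps sum to one,

$$
\sum_l\Big|\theta_{l+1}-\theta_l-\frac1K\Big|=2\sum_l\Big(\frac1K-(\theta_{l+1}-\theta_l)\Big)_+\le2\eta+o(1).
$$

Letting $\eta\to0$ completes the proof. □
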